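\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{ntheorem}{Theorem}[section]
\newtheorem{ncor}[ntheorem]{Corollary}
\newtheorem{nlemma}[ntheorem]{Lemma}
\newtheorem{nprop}[ntheorem]{Proposition}
\newtheorem{hyp}[ntheorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{ndefinition}[ntheorem]{Definition}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\Sbs}{\mathbf{S}^{bs}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tp}{tp}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill\dag\par\medskip}

\title{A Short Proof that Tame Frames Extend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Boney's theorem that a good $\lambda$-frame in a $\lambda$-tame AEC with amalgamation extends to a good frame on all larger models. A pigeonhole argument shows that the nonforking extensions of a basic type are locally realized in one fixed model. Symmetry and the uniqueness of limit models both follow from this. Only tameness for 1-types is used.
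\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A good $\lambda$-frame $\s$ is a nonforking notion for the models of size $\lambda$ in an Abstract Elementary Class (AEC). It has a natural extension $\geq\s$ to all larger models, and Boney \cite{boney} discovered that tameness makes this extension as well behaved as $\s$ itself. We give a short proof of his theorem, in the following form.

\begin{ntheorem}\label{main}
Let $K$ be an AEC with amalgamation that has a good $\lambda$-frame $\s$ and is $\lambda$-tame for 1-types. Then $\geq\s$ is a good frame. Moreover, $K_{\geq\lambda}$ has no maximal models and, for every $\mu\geq\lambda$, $K$ is stable in $\mu$ and has a unique limit model of size $\mu$.
\end{ntheorem}

Frames are due to Shelah \cite[Chapter II]{shelahbook} and tameness to Grossberg and VanDieren \cite{gv}. The two difficult parts of Theorem \ref{main} are Symmetry and the uniqueness of limit models.

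For Symmetry, \cite{boney} assumes tameness for 2-types as well. Boney and Vasey \cite{revisited} removed this assumption by developing a frame for types of independent sequences; see also Jarden \cite{jarden}. Another route, and the one closest to ours, is that of Vasey \cite[Section 6]{vasey}, following Boney, Grossberg, Kolesnikov, and Vasey \cite[Theorem 5.14]{bgkv}. There a failure of Symmetry gives an order property for pairs. Shelah's theorem that the order property implies instability \cite[Section 4]{sh394}, which rests on Ehrenfeucht--Mostowski models and the Erd\H{o}s--Rado theorem, then gives many 2-types, and a further theorem turns these into many 1-types.

For limit models, \cite{boney} follows Shelah \cite[II.4.8]{shelahbook}. It uses Symmetry to amalgamate models in a nonforking way, and then builds a matrix of models and commuting embeddings one square at a time.

We obtain both parts from a single statement, Theorem \ref{sat}: given a basic type $q$ and a cardinal $\mu$, one model realizes every restriction of a nonforking extension of $q$ to a domain of size at most $\mu$. Its proof counts 1-types, using only the pigeonhole principle and K\"onig's theorem. Symmetry follows by composing three automorphisms. For limit models, the same statement gives a chain of large models whose union realizes enough types, and the required matrix is found inside this chain by the L\"owenheim--Skolem axiom. Thus the proof needs no types of tuples, independent sequences, indiscernibles, direct limits of embeddings, or nonforking amalgamation. As in \cite{vasey}, Symmetry for $\s$ itself is never used.

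Several ideas are borrowed. Theorem \ref{sat} is a weak form of the principle that nonforking extensions are coheirs; for coheirs in nonelementary classes see Makkai and Shelah \cite{makkaishelah} and Boney and Grossberg \cite{bg}. Its proof ends with the familiar count of branches in a tree of types. Its use in Section \ref{ulmsection} is modeled on Harnik's theorem about unions of saturated models \cite{harnik}. Such unions are related to limit models by Boney and Vasey \cite{chains}, who also build an array inside a chain, and by VanDieren \cite{vandieren}. The arguments of Sections \ref{prelimsection}--\ref{extsection} are, up to presentation, those of Shelah and Boney. We give them in full, so that no theorem about frames is quoted and nothing about AECs is assumed beyond Galois types and the monster model.

Section \ref{prelimsection} contains the definitions and the properties that need no tameness. Sections \ref{uniqsection}--\ref{symsection} verify the remaining axioms, Section \ref{gfsection} collects them, and Section \ref{ulmsection} treats limit models. Standing hypotheses appear in Sections \ref{prelimsection} and \ref{uniqsection}. A reader who knows \cite{boney} can begin at Section \ref{symsection}.

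%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{prelimsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Background on AECs can be found in Baldwin \cite{baldwin}. A \emph{type} is a Galois type of one element, and $\gS(M)$ is the set of types over $M$. A \emph{chain} is always increasing and continuous. We allow repetitions, which makes no difference to the axioms below.

We use the same notion of frame as \cite{boney}, namely that of Jarden and Shelah \cite{jrsh}. Nonforking is usually presented as a relation on quadruples $(M_0,M_1,a,M_3)$. Since it depends only on $M_0$ and $\tp(a/M_1,M_3)$, we state the axioms for types.

\begin{ndefinition}\label{framedef}
Let $K$ be an AEC and $\lambda\geq LS(K)$. A \emph{good $\lambda$-frame} $\s$ on $K$ consists of a set $\Sbs(M)$ of nonalgebraic types, called \emph{basic}, for each $M\in K_\lambda$, and a relation ``$p$ does not fork over $M_0$'' for $M_0\prec M$ in $K_\lambda$ and $p\in\gS(M)$. We require $K_\lambda$ to be nonempty and to have amalgamation, joint embedding, and no maximal models. We also require the following, for models in $K_\lambda$ and limit ordinals $\delta<\lambda^+$.
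\begin{itemize}
\item {\bf Invariance:} Both notions are preserved by isomorphisms, and $p\in\gS(M)$ is basic iff it does not fork over $M$.
\item {\bf Monotonicity:} If $M_0\prec M_0'\prec M'\prec M$ and $p\in\gS(M)$ does not fork over $M_0$, then $p\rest M'$ does not fork over $M_0'$.
\item {\bf Density:} If $M\precneqq N$, some element of $N$ has a basic type over $M$.
\item {\bf Basic Stability:} $|\Sbs(M)|\leq\|M\|$.
\item {\bf Local Character:} If $\seq{M_i:i\leq\delta}$ is a chain and $p\in\Sbs(M_\delta)$, there is $i<\delta$ such that $p$ does not fork over $M_i$.
\item {\bf Continuity:} If $\seq{M_i:i\leq\delta}$ is a chain, $p\in\gS(M_\delta)$, and $p\rest M_i$ does not fork over $M_0$ for each $i<\delta$, then $p$ does not fork over $M_0$.
\item {\bf Uniqueness:} If $p,q\in\gS(M)$ do not fork over $M_0$ and $p\rest M_0=q\rest M_0$, then $p=q$.
\item {\bf Extension Existence:} If $M\prec N$, every $p\in\Sbs(M)$ has an extension in $\gS(N)$ that does not fork over $M$.
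\item {\bf Symmetry:} If $M_0\prec M_1\prec M_3$, $b\in M_1$ has a basic type over $M_0$, and $\tp(a/M_1,M_3)$ does not fork over $M_0$, then there are $M_3'\succ M_3$ and $M_2$ with $M_0\prec M_2\prec M_3'$ such that $a\in M_2$ and $\tp(b/M_2,M_3')$ does not fork over $M_0$.
\end{itemize}
A \emph{good frame} is defined in the same way, with $K_{\geq\lambda}$ in place of $K_\lambda$ and no bound on $\delta$.
\end{ndefinition}

\begin{hyp}\label{basichyp}
$K$ is an AEC with amalgamation, and $\s$ is a good $\lambda$-frame on $K$.
\end{hyp}

From now on all models have size at least $\lambda$, and those of size exactly $\lambda$ are called \emph{small}. Any two models can be jointly embedded: jointly embed small submodels of them and amalgamate twice. So we may work in a monster model $\C$. This does not presuppose that $K_{\geq\lambda}$ has no maximal models, since by amalgamation and joint embedding a maximal model would itself serve as $\C$. Models are taken to be strong submodels of $\C$, every embedding of a model into $\C$ extends to an automorphism, and types over $M$ are orbits under the automorphisms fixing $M$ pointwise. In particular:
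\begin{enumerate}
\item[$(*)$] If $f:M\to\C$ is an embedding and $a$ realizes $f(\tp(b/M))$, then $f$ extends to an automorphism taking $b$ to $a$.
\end{enumerate}

We record two standard observations.

\begin{nlemma}\label{omega}
If $\seq{N_n:n<\omega}$ is a chain and the types $r_n\in\gS(N_n)$ are increasing, then some element realizes every $r_n$.
\end{nlemma}

\begin{pf}
Let $a$ realize $r_0$. Starting from $f_0=\id$, use $(*)$ to choose increasing embeddings $f_n:N_n\to\C$ such that $a$ realizes $f_n(r_n)$. Extend their union to an automorphism $f$ and take $f^{-1}(a)$.
\end{pf}

\begin{nlemma}\label{trace}
Let $\mu\geq\lambda$ and $\gamma<\mu^+$. If $\seq{C_i:i\leq\gamma}$ is a chain in $K_{\geq\mu}$ and $A\subset C_\gamma$ has size at most $\mu$, then there is a chain $\seq{N_i:i\leq\gamma}$ in $K_\mu$ with $A\cap C_i\subset N_i\prec C_i$ for all $i\leq\gamma$.
\end{nlemma}

\begin{pf}
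Apply the L\"owenheim--Skolem axiom at $0$ and at successors, and take unions at limits.
\end{pf}

We now recall Shelah's extension of $\s$ from \cite[II.2]{shelahbook}.

\begin{ndefinition}\label{updef}
Let $M_0\prec M$ and $p\in\gS(M)$. In $\geq\s$, the type $p$ \emph{does not fork over} $M_0$ iff there is a small $M^-\prec M_0$, called a \emph{witness}, such that $p\rest N$ does not fork over $M^-$ in $\s$ whenever $N$ is small and $M^-\prec N\prec M$. The type $p$ is \emph{basic} iff it does not fork over $M$.
\end{ndefinition}

Any small model between a witness and $M_0$ is again a witness. Hence $\geq\s$ agrees with $\s$ on small models, and we use the same notation for both. It is immediate that $\geq\s$ satisfies Invariance and Monotonicity and that its basic types are nonalgebraic. The next properties are also from \cite[II.2]{shelahbook}.

\begin{nprop}\label{basic}
$\geq\s$ satisfies Local Character, Continuity, and Density. It also satisfies Transitivity: if $M_0\prec M_1\prec M_2$, $p\in\gS(M_2)$ does not fork over $M_1$, and $p\rest M_1$ does not fork over $M_0$, then $p$ does not fork over $M_0$.
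\end{nprop}

\begin{pf}
\emph{Transitivity.} Passing to witnesses, we may assume that $M_0$ and $M_1$ are small. Let $N$ be small with $M_1\prec N\prec M_2$, and let $r\in\gS(N)$ be the nonforking extension of $p\rest M_0$ given by $\s$. Uniqueness in $\s$ gives first $r\rest M_1=p\rest M_1$ and then $r=p\rest N$. Every small submodel of $M_2$ lies in such an $N$, so $M_0$ is a witness for $p$.

\emph{Local Character.} Passing to a cofinal subchain, assume that $\delta$ is regular. Let $N\prec M_\delta$ witness that $p$ is basic. If $\delta>\lambda$, then $N$ lies in some $M_i$ with $i<\delta$ and we are done. Otherwise Lemma \ref{trace} gives a chain of small $N_i\prec M_i$ with $N\prec N_\delta$. By Local Character in $\s$, there is $i<\delta$ such that $p\rest N_\delta$ does not fork over $N_i$. By Transitivity, neither does $p$.

\emph{Continuity.} Again assume that $\delta$ is regular. Let $M^-$ witness that $p\rest M_0$ is basic. By Transitivity, $p\rest M_i$ does not fork over $M^-$ for any $i<\delta$, so we may replace $M_0$ by $M^-$. Let $N$ be small with $M_0\prec N\prec M_\delta$. We must see that $p\rest N$ does not fork over $M_0$. If $\delta>\lambda$, this holds because $N$ lies in some $M_i$ with $i<\delta$. Otherwise apply Lemma \ref{trace} with $A=N$. The resulting small chain has $N_0=M_0$ and $N\prec N_\delta$, and Continuity in $\s$ applies to $p\rest N_\delta$.

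\emph{Density.} Suppose that $M\precneqq N$ and that no element of $N$ has a basic type over $M$. Choose chains of small models $M_n\prec M$ and $N_n\prec N$, for $n<\omega$, such that $M_n\prec N_n$, $N_0\not\subset M$, and $\tp(a/M_{n+1})$ forks over $M_n$ for every $a\in N_n$. This is possible: for each $a\in N_n$, some small submodel of $M$ shows that $M_n$ is not a witness for $\tp(a/M)$, and we let $M_{n+1}$ contain all $\lambda$ of these. The unions satisfy $M_\omega\precneqq N_\omega$. By Density and Local Character in $\s$, there is $a\in N_\omega$ such that $\tp(a/M_\omega)$ does not fork over $M_n$ for all large $n$. Once $a\in N_n$, this contradicts the choice of $M_{n+1}$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tameness and Uniqueness}\label{uniqsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now add tameness. It is invoked only in the next proof, and there only for basic types.

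\begin{hyp}\label{tamehyp}
$K$ is $\lambda$-tame for 1-types: two types over a model $M$ are equal whenever they agree on every small submodel of $M$.
\end{hyp}

\begin{nprop}\label{uniq}
$\geq\s$ satisfies Uniqueness.
\end{nprop}

\begin{pf}
Suppose that $p,q\in\gS(M)$ do not fork over $M_0$ and agree on $M_0$. Take a common witness $M^-\prec M_0$. By Uniqueness in $\s$, the two types agree on every small $N\prec M$ containing $M^-$, hence on every small $N\prec M$. By tameness, $p=q$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability}\label{stabsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{nprop}\label{bsstab}
$\geq\s$ satisfies Basic Stability.
\end{nprop}

\begin{pf}
We use induction on $\mu=\|M\|$, the case $\mu=\lambda$ being given. If $\mu>\lambda$, write $M$ as the union of a chain $\seq{M_i:i<\mu}$ of models of size less than $\mu$. For each $p\in\Sbs(M)$, choose $i<\mu$ such that $p$ does not fork over $M_i$. By Uniqueness, the pair $(i,p\rest M_i)$ determines $p$. By induction there are at most $\mu$ such pairs.
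\end{pf}

For $M\prec M'$ in $K_\mu$, we say that $M'$ is \emph{universal over} $M$ iff every extension of $M$ in $K_\mu$ embeds into $M'$ over $M$. Call a chain \emph{rich} iff each $M_{i+1}$ realizes all basic types over $M_i$. By Basic Stability, every $M\in K_\mu$ begins rich chains in $K_\mu$ of every length below $\mu^+$. The following is a version of \cite[II.4.3]{shelahbook}.

\begin{nlemma}\label{rich}
If $\seq{M_i:i\leq\mu}$ is a rich chain in $K_\mu$, then $M_\mu$ is universal over $M_0$.
\end{nlemma}

\begin{pf}
Let $M_0\prec N_0\in K_\mu$. We build a chain $\seq{N_i:i\leq\mu}$ in $K_\mu$ and an increasing, continuous sequence of embeddings $f_i:M_i\to N_i$ with $f_0=\id$. Enumerate each $N_j$ as $\{c_{j,\xi}:\xi<\mu\}$ when it is built, and fix $h:\mu\to\mu\times\mu$ that takes each value $\mu$ many times.

At step $i$, let $h(i)=(j,\xi)$. If $j\leq i$ and $c_{j,\xi}$ has a basic type over $f_i(M_i)$, then the preimage of this type is realized in $M_{i+1}$. In that case, use $(*)$ to extend $f_i$ to $f_{i+1}:M_{i+1}\to\C$ with $c_{j,\xi}$ in its range. Otherwise extend $f_i$ arbitrarily. Let $N_{i+1}$ contain $N_i\cup f_{i+1}(M_{i+1})$.

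{\bf This is enough:} If $f_\mu(M_\mu)\neq N_\mu$, then Density gives $c\in N_\mu-f_\mu(M_\mu)$ with a basic type over $f_\mu(M_\mu)$. By Local Character, its type over $f_i(M_i)$ is basic for all large $i<\mu$. But $c$ was considered at unboundedly many steps, so it was put into the range, a contradiction. Thus $f_\mu$ is onto, and $f_\mu^{-1}$ embeds $N_0$ into $M_\mu$ over $M_0$.
\end{pf}

\begin{ncor}\label{stab}
$K$ is stable in every $\mu\geq\lambda$.
\end{ncor}

\begin{pf}
Each $M\in K_\mu$ has a universal extension of size $\mu$, which realizes every type over $M$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extension Existence}\label{extsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in Lemma \ref{omega}, we keep a realization fixed and move the models.

\begin{nprop}\label{ext}
$\geq\s$ satisfies Extension Existence.
\end{nprop}

\begin{pf}
Let $M\prec N$ and $p\in\Sbs(M)$. We use induction on $\mu=\|N\|$ and may assume $\mu>\lambda$. We may also assume that $M$ is small: if $M^-$ witnesses that $p$ is basic, then a nonforking extension of $p\rest M^-$ to $N$ extends $p$, by Uniqueness.

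Take a chain $\seq{N_i:i\leq\mu}$ from $N_0=M$ to $N_\mu=N$ with $\|N_i\|<\mu$ for $i<\mu$, and let $a$ realize $p$. We choose an increasing, continuous sequence of embeddings $f_i:N_i\to\C$, with $f_0=\id$, such that $\tp(a/f_i(N_i))$ does not fork over $M$. Continuity takes care of limit steps. Given $f_i$, the induction hypothesis provides an element $b$ realizing a nonforking extension of $p$ to $N_{i+1}$. By Uniqueness, $a$ realizes $f_i(\tp(b/N_i))$. So $f_i$ extends to an automorphism taking $b$ to $a$, and we let $f_{i+1}$ be its restriction to $N_{i+1}$.

Finally, extend $f_\mu$ to an automorphism $f$. Then $\tp(f^{-1}(a)/N)$ is as required.
\end{pf}

\begin{ncor}\label{nmm}
$K_{\geq\lambda}$ has no maximal models, and so has models of every size $\mu\geq\lambda$.
\end{ncor}

\begin{pf}
Given $M$, take a small $M_0\prec M$. It has a proper extension, so by Density there is a basic type over it. The nonforking extension of this type to $M$ is nonalgebraic, so $M$ is not maximal.
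\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability and Symmetry}\label{symsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $q\in\Sbs(M)$ and let $N$ be any model, not necessarily containing $M$. We write $q^N$ for the restriction to $N$ of the nonforking extension of $q$ to a model containing $M\cup N$. By Extension Existence and Uniqueness, this exists and does not depend on the model chosen. The rest of the paper rests on the following statement.

\begin{ntheorem}\label{sat}
For every $q\in\Sbs(M)$ and $\mu\geq\lambda$, there is $M^*\succ M$ that realizes $q^N$ for every model $N$ of size at most $\mu$.
\end{ntheorem}

Note that $N$ ranges over submodels of $\C$, not just of $M^*$. A failure of the theorem will produce arbitrarily long sequences of the following kind.

\begin{ndefinition}
A sequence of elements $\seq{b_i:i<\alpha}$ is a \emph{$\mu$-ladder} iff for each $j<\alpha$ there is a model $N_j$ of size at most $\mu$ such that
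\[
\tp(b_i/N_j)\neq\tp(b_k/N_j)\qquad\text{whenever } i<j\leq k<\alpha.
\]
\end{ndefinition}

Subsequences and automorphic images of $\mu$-ladders are $\mu$-ladders. The next lemma uses the frame only through stability.

\begin{nlemma}\label{ladder}
For every $\mu\geq\lambda$, the lengths of $\mu$-ladders are bounded.
\end{nlemma}

\begin{pf}
Increasing $\mu$, we may assume that it has cofinality $\omega$, so that $\mu^{\aleph_0}>\mu$. In this proof all models have size at most $\mu$, and ``ladder'' means $\mu$-ladder. By Corollary \ref{stab}, there are at most $\mu$ types over each model. Suppose that there are ladders of all lengths.

Call a type \emph{long} iff its realizations include ladders of all lengths. For a type that is not long, these lengths have a bound, which is invariant under automorphisms. Up to automorphism there is only a set of types over models of size at most $\mu$. So we can fix a regular $\kappa>\mu$ such that every type whose realizations include a ladder of length $\kappa$ is long. Then:
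\begin{enumerate}
\item[$(**)$] For every model $N$, every ladder of length $\kappa$ has a term whose type over $N$ is long.
\end{enumerate}
Indeed, $\kappa$ many of its terms have the same type over $N$. In particular, there is a long type.

\medskip\noindent{\bf Claim:} If $r\in\gS(N)$ is long, then there is $N'\succ N$ over which $r$ has $\mu$ distinct long extensions.

\medskip\noindent{\bf Proof of Claim:} Take a ladder $\seq{b_i:i<\kappa\cdot\mu}$ of realizations of $r$, with models $N_j$ as in the definition. It consists of $\mu$ consecutive blocks of length $\kappa$. Let $N'$ contain $N$ and the models $N_{\kappa\cdot\xi}$ for $\xi<\mu$. Terms from different blocks then have different types over $N'$. By $(**)$, each block has a term whose type over $N'$ is long.

\medskip\noindent{\bf This is enough:} Iterating the Claim, choose long types $r_\eta$ for $\eta\in{}^{<\omega}\mu$ such that the types $r_{\eta^\frown\xi}$, for $\xi<\mu$, are distinct extensions of $r_\eta$ with a common domain. By Lemma \ref{omega}, for each $\nu\in{}^\omega\mu$ some element $c_\nu$ realizes $r_{\nu\rest n}$ for all $n$. One model of size at most $\mu$ contains the domains of all the $r_\eta$, and the $c_\nu$ have pairwise distinct types over it. As $\mu^{\aleph_0}>\mu$, this contradicts stability.
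\end{pf}

\noindent{\bf Proof of Theorem \ref{sat}:} Suppose that no $M^*$ works. Then, by induction on the ordinal $j$, we can choose a model $N_j$ of size at most $\mu$ and an element $b_j$ such that
\begin{enumerate}
\item no $b_i$ with $i<j$ realizes $q^{N_j}$; and
\item $b_j$ realizes $q^{N_i}$ for all $i\leq j$.
\end{enumerate}
For (1), apply the supposition to a model containing $M$ and the earlier $b_i$. For (2), realize the nonforking extension of $q$ to a model containing $M$ and all $N_i$ with $i\leq j$. If $i<j\leq k$, then $b_k$ realizes $q^{N_j}$ and $b_i$ does not. So there are $\mu$-ladders of every length, contradicting Lemma \ref{ladder}.\hfill\dag\par\medskip

\begin{ntheorem}\label{sym}
$\geq\s$ satisfies Symmetry.
\end{ntheorem}

\begin{pf}
Suppose that $\tp(a/M_1)$ does not fork over $M_0$, that $b\in M_1$, and that $q=\tp(b/M_0)$ is basic. We need $M_2\succ M_0$ containing $a$ such that $\tp(b/M_2)$ does not fork over $M_0$. Any model containing $M_2$ and the given ambient model can then serve as $M_3'$.

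Set $p=\tp(a/M_0)$ and $\mu=\|M_0\|$. Take $M^*$ from Theorem \ref{sat} for $q$ and $\mu$, and enlarge it to contain $M_1$. Our goal depends on $a$ only through $\tp(a/M_1)=p^{M_1}$, so we may assume that $a$ realizes $p^{M^*}$. Choose $N\in K_\mu$ containing $M_0\cup\{a\}$, and then $b'\in M^*$ realizing $q^N$. It suffices to find an automorphism $g$ that fixes $M_0\cup\{a\}$ and takes $b'$ to $b$, for then $M_2=g(N)$ works.

Both $b$ and $b'$ realize $q$, so some automorphism $\sigma$ fixes $M_0$ and takes $b'$ to $b$. By Invariance, $\sigma(a)$ realizes $p^{\sigma(M^*)}$. Let $c$ realize the nonforking extension of $p$ to a model containing $M^*\cup\sigma(M^*)$. Then there are automorphisms $\tau_1$ fixing $\sigma(M^*)$ and $\tau_2$ fixing $M^*$ such that
\[
\tau_1(\sigma(a))=c\qquad\text{and}\qquad\tau_2(c)=a.
\]
Since $M_0\cup\{b\}$ lies in both $M^*$ and $\sigma(M^*)$, the map $g=\tau_2\tau_1\sigma$ is as required.
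\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Good Frames}\label{gfsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All of the axioms have now been checked.

\begin{ntheorem}\label{frameup}
Under Hypotheses \ref{basichyp} and \ref{tamehyp}, $\geq\s$ is a good frame.
\end{ntheorem}

\begin{pf}
Amalgamation is assumed. Joint embedding, Invariance, Monotonicity, Density, Local Character, and Continuity were shown in Section \ref{prelimsection}. Uniqueness, Basic Stability, and Extension Existence are Propositions \ref{uniq}, \ref{bsstab}, and \ref{ext}. There are no maximal models by Corollary \ref{nmm}, and Symmetry is Theorem \ref{sym}.
\end{pf}

With Corollary \ref{stab}, this gives all of Theorem \ref{main} except the assertion about limit models.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of Limit Models}\label{ulmsection}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

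Fix $\mu\geq\lambda$. For a limit ordinal $\alpha<\mu^+$, a \emph{$(\mu,\alpha)$-limit model over} $M_0$ is the last model of a chain $\seq{M_i:i\leq\alpha}$ in $K_\mu$ in which each $M_{i+1}$ is universal over $M_i$. By Lemma \ref{rich}, a rich chain $\seq{M_i:i\leq\mu\cdot\alpha}$ in $K_\mu$ ends in a $(\mu,\alpha)$-limit model over $M_0$. In particular, limit models exist.

Two $(\mu,\alpha)$-limit models over the same base are isomorphic over it, by the usual back-and-forth argument. If their chains are $\seq{M_i}$ and $\seq{N_i}$, an isomorphism $M_i\cong N_i$ extends to an embedding $M_{i+1}\to N_{i+1}$, whose inverse extends to an embedding $N_{i+1}\to M_{i+2}$, and so on. This yields $M_{i+\omega}\cong N_{i+\omega}$, and we take unions at limits. So the task is to compare different lengths.

\begin{nlemma}\label{both}
Let $M\in K_\mu$ and let $\alpha,\beta<\mu^+$ be limit ordinals. Then some model is both a $(\mu,\alpha)$-limit and a $(\mu,\beta)$-limit over $M$.
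\end{nlemma}

\begin{pf}
Set $\gamma=\mu\cdot\alpha$ and $\delta=\mu\cdot\beta$. Using Theorem \ref{sat}, build a chain $\seq{C_i:i\leq\gamma}$, with $C_0=M$ and no bound on the later sizes, such that for every $q\in\Sbs(C_i)$ the model $C_{i+1}$ realizes $q$ and also realizes $q^N$ for all $N\in K_\mu$.

\medskip\noindent{\bf Claim:} If $N\prec C_\gamma$ has size $\mu$, then $C_\gamma$ realizes every $p\in\Sbs(N)$.

\medskip\noindent{\bf Proof of Claim:} By Local Character, there is $i<\gamma$ such that $p^{C_\gamma}$ does not fork over $C_i$. Let $q=p^{C_\gamma}\rest C_i$. Then $p=q^N$, which is realized in $C_{i+1}$.

\medskip\noindent{\bf Construction:} By induction on $j\leq\delta$, we choose chains $\seq{M^j_i:i\leq\gamma}$ in $K_\mu$ with $M\prec M^j_i\prec C_i$, increasing and continuous in $j$ as well. Begin with $M^0_i=M$, and take unions when $j$ is a limit. Given the $j$th chain, choose $A\subset C_\gamma$ of size $\mu$ that contains $M^j_\gamma$ and
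\begin{enumerate}
\item a realization of each $p\in\Sbs(M^j_\gamma)$; and
\item for each $i<\gamma$ and $p\in\Sbs(M^j_i)$, a realization of $p^{C_i}$ that lies in $C_{i+1}$.
\end{enumerate}
This is possible by the Claim, the choice of $C_{i+1}$, and Basic Stability. Lemma \ref{trace} gives the next chain, with $A\cap C_i\subset M^{j+1}_i\prec C_i$.

\medskip\noindent{\bf This is enough:} The chain $\seq{M^j_\gamma:j\leq\delta}$ is rich by (1). To see that $\seq{M^\delta_i:i\leq\gamma}$ is also rich, let $i<\gamma$ and $p\in\Sbs(M^\delta_i)$. There is $j<\delta$ such that $p$ does not fork over $M^j_i$. By Uniqueness, $(p\rest M^j_i)^{C_i}$ extends $p$. So by (2), $p$ is realized in $M^{j+1}_{i+1}\prec M^\delta_{i+1}$. Both chains begin at $M$ and end at $M^\delta_\gamma$, which is therefore the model we want.
\end{pf}

\begin{ntheorem}\label{ulm}
Any two limit models of size $\mu$ are isomorphic. If they are limits over the same model, then they are isomorphic over it.
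\end{ntheorem}

\begin{pf}
A $(\mu,\alpha)$-limit and a $(\mu,\beta)$-limit over $M$ are both isomorphic over $M$ to the model of Lemma \ref{both}. Now let $N_1$ and $N_2$ be limits over $M_1$ and $M_2$, respectively. Take $M\in K_\mu$ containing $M_1\cup M_2$, and a limit model $N$ over $M$. By amalgamation, a model universal over $M$ is universal over each $M_\ell$. So $N$ is a limit over each $M_\ell$, and $N_1\cong N\cong N_2$.
\end{pf}

This completes the proof of Theorem \ref{main}. Shelah's longer argument \cite[II.4.8]{shelahbook} applies to a good frame in a single cardinal, without tameness. The saving here comes from using the larger models that the setting of Theorem \ref{main} provides.

\end{document}
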